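\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathcal S}
\newcommand{\gL}{\mathscr L}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ub}{\overline u}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\newcommand{\AND}{\qquad\text{and}\qquad}
\newcommand{\pfitem}[1]{\medskip\noindent(#1).}
\newcommand{\pfcase}[1]{\medskip\noindent{\bf Case #1.}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\allowdisplaybreaks

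\title{A short proof of the presentations for singular wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a monoid, and $\Sing_n$ the semigroup of non-invertible transformations of an
$n$-element set. Feng, Al-Aadhami, Dolinka, East and Gould found a presentation for the wreath
product $M\wr\Sing_n$, and a second one, with idempotent generators, when the principal left
ideals of $M$ form a chain. Their proofs start from East's presentation for $\Sing_n$ and pass
through two long sequences of Tietze transformations. We obtain both presentations, and the
simplified form for groups, from one short induction in which words are read as moves in a
sliding puzzle. East's presentation is not assumed; it is recovered by taking $M$ to be trivial.

\emph{Keywords}: Wreath products, transformation semigroups, presentations, idempotents,
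sliding puzzles.

MSC: 20M05; 20M20.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Two themes meet in this article: the factorisation of singular maps into idempotents, and the
search for defining relations. Howie \cite{Howie} showed that the singular part $\Sing_n$ of the
full transformation semigroup $\T_n$ is generated by its idempotents of rank $n-1$, and East
\cite{East} gave defining relations for these generators. Relations for the same generators had
also arisen in algebraic logic \cite{Thompson}, and presentations for the other ideals of $\T_n$
are studied in \cite{RY}. Replacing the underlying set by a free act over a monoid $M$ leads to the
wreath product $M\wr\Sing_n$. Bulman-Fleming \cite{BF} proved that this semigroup is generated by
idempotents exactly when the $\gL$-classes of $M$ form a chain. Feng, Al-Aadhami, Dolinka, East
and Gould \cite{FADEG} then gave a presentation for $M\wr\Sing_n$ for every $M$, and one with
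idempotent generators in the chain case. Their work has since been extended to wreath products
involving partial transformations \cite{CDEGZ}.

The proof in \cite{FADEG}, which is the only one we know of, has three stages. East's presentation
is first lifted to a presentation whose generators carry $n$ labels from $M$. Tietze
transformations then reduce the number of labels to two, and further Tietze transformations reduce
it to one. Each reduction requires all the earlier relations to be derived from the later ones,
and in the last stage the derivations divide into many cases according to the $\gL$-order on the
labels.

Here we prove the same theorems directly. Imagine tokens placed on some of the points
$1,\ldots,n$, and let a word in the generators move them. If two tokens collide at some stage, then
the relations allow this collision to be made by the first letter of the word. The rest of the
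word moves fewer tokens, so induction applies. If there is no collision, then the word is a
sequence of moves in a sliding puzzle on the complete graph, and the relations reduce to the usual
ones for a wreath product of $M$ with a symmetric group. This one argument covers all three
presentations. The only result it quotes is Howie's generation theorem.

The presentations themselves are those of \cite{FADEG}, as are the factorisations used to show
that the generators generate. Describing the positions of a puzzle by closed walks of the empty
vertex goes back to Wilson \cite{Wilson}, and related ideas are used in \cite{HNP} to find the
maximal subgroups of semigroups generated by idempotents of rank $n-1$. Our rewriting of walks is
of the familiar Reidemeister--Schreier kind. We have not compared the case of trivial $M$ with the
proofs in the algebraic logic literature, and claim no priority for that case.

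Section \ref{sect:prelim} fixes notation and records two standard facts. Section \ref{sect:crit}
contains the main argument, in the form of a criterion for a homomorphism into $M\wr\Sing_n$ to be
an isomorphism (Theorem \ref{thm:crit}). In Section \ref{sect:pres} we state the three
presentations (Theorems \ref{thm:X2}, \ref{thm:X1} and \ref{thm:group}) and check that each
meets the criterion.

\section{Preliminaries}\label{sect:prelim}

Throughout, $M$ is a monoid, $n\geq2$, and $\bn=\{1,\ldots,n\}$. Maps are written on the right and
composed from left to right. A homomorphism $\phi$ from the free semigroup $X^+$ onto a semigroup
$W$ shows that $W$ has \emph{presentation $\pres XR$ via $\phi$} if its kernel is the congruence
generated by $R$. To say that $M/\gL$ is a \emph{chain} means that $a\in Mb$ or $b\in Ma$ for all
$a,b\in M$.

The wreath product $M\wr\T_n$ is the set $M^n\times\T_n$ with the product
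\[
(\ba,\alpha)(\bb,\beta)=\big((a_1b_{1\alpha},\ldots,a_nb_{n\alpha}),\alpha\beta\big).
\]
We identify $(\ba,\alpha)$ with the endomorphism $x_k\mapsto a_kx_{k\alpha}$ of the free left
$M$-act with basis $x_1,\ldots,x_n$. We call the $a_k$ its \emph{labels} and $\alpha$ its
\emph{underlying map}, and we identify $\T_n$ with the set of elements whose labels are all $1$.
The subsemigroup $M\wr\Sing_n$ consists of the elements whose underlying map is not a permutation.
For distinct $i,j\in\bn$ and for $a,b\in M$, define
\[
\ve_{ij;a,b}:\qquad x_i\mapsto ax_i,\qquad x_j\mapsto bx_i,\qquad x_k\mapsto x_k\quad(k\neq i,j),
\]
and put $\ve_{ij;a}=\ve_{ij;1,a}$ and $\ve_{ij}=\ve_{ij;1}$. Two labels are always separated by a
comma, so $\ve_{ij;ab}$ has the single label $ab$.

Howie's theorem \cite[Theorem I]{Howie} states that the maps $\ve_{ij}$ generate $\Sing_n$. It has
the following consequence, observed in \cite{FADEG}.

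\begin{lemma}\label{lem:gen}
The elements $\ve_{ij;a,b}$ generate $M\wr\Sing_n$.
\end{lemma}

\begin{proof}
If $p\alpha=q\alpha$ with $p\neq q$, then
$(\ba,\alpha)=\ve_{pq;a_p,a_q}\big(\prod_{k\neq p,q}\ve_{kq;a_k,1}\big)\alpha$. Now apply Howie's
theorem to $\alpha$.
\end{proof}

For $A\sub\bn$, let $M\wr\Sym_A$ be the submonoid of $M\wr\T_n$ consisting of the elements that fix
$x_k$ for all $k\notin A$ and whose underlying map is a permutation. It is generated by the
transpositions $(p\ q)$ of $A$ and the elements $a_{(p)}$, for $p\in A$ and $a\in M$, where
$a_{(p)}$ sends $x_p$ to $ax_p$ and fixes the rest of the basis. The next lemma is standard
(compare \cite{Moore} for the symmetric group), and we include its proof.

\begin{lemma}\label{lem:sym}
As a monoid, $M\wr\Sym_A$ is defined by the following relations, for all distinct $p,q\in A$, all
$a,b\in M$ and all transpositions $\tau$ of $A$:
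\begin{gather*}
1_{(p)}=1,\qquad a_{(p)}b_{(p)}=(ab)_{(p)},\qquad a_{(p)}b_{(q)}=b_{(q)}a_{(p)},\qquad
(p\ q)=(q\ p),\qquad (p\ q)^2=1,\\
a_{(p)}\tau=\tau a_{(p\tau)},\qquad (p\ q)\tau=\tau(p\tau\ q\tau).
\end{gather*}
\end{lemma}

\begin{proof}
The relations hold, and they turn any word into $\prod_{p\in A}(a_p)_{(p)}$ followed by a word in
the transpositions. So it is enough to show that words of the latter kind fall into at most $|A|!$
classes. Fix $m\in A$. We have $\tau(m\ p)=(m\ p\tau)\tau$ if $\tau$ fixes $m$, while
$(m\ p)(m\ q)$ equals $1$ if $p=q$ and $(m\ q)(q\ p)$ otherwise. Hence we can arrange that no
letter after the first involves $m$. The bound follows by induction on $|A|$.
\end{proof}

\section{An isomorphism criterion}\label{sect:crit}

Let $S$ be a semigroup with a fixed generating set, and let $\pi:S\to M\wr\Sing_n$ be a
homomorphism. Suppose each generator is mapped to some $\ve_{ij;a,b}$, and call $(i,j)$ the
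\emph{type} of that generator. Let $S^1$ be $S$ with a new identity $1$, which $\pi$ sends to the
identity map. For $u\in S^1$, we write $x_ku$ for $x_k(u\pi)$, and $\ub$ for the underlying map of
$u\pi$.

Let $D_{ij}=D_{ji}$ be the subsemigroup generated by the generators of types $(i,j)$ and $(j,i)$,
and let $I_{ij}$ be the right ideal $D_{ij}S^1$. Our first condition is that there is nothing to
prove when only two indices are involved.
\begin{itemize}
\item[(C1)] For all distinct $i,j$, the map $\pi$ restricts to a bijection from $D_{ij}$ onto
$\{\ve_{ij;a,b},\ve_{ji;a,b}:a,b\in M\}$.
\end{itemize}
Assuming this, we write $e_{ij;a,b}$, $e_{ij;a}$ and $e_{ij}$ for the elements of $D_{ij}$ that map
to $\ve_{ij;a,b}$, $\ve_{ij;a}$ and $\ve_{ij}$. Any equation between products of elements of a
single $D_{ij}$ can then be checked on $x_i$ and $x_j$. For distinct $h,p,q$, define
\[
t^h_p(a)=e_{ph;a,1}=e_{hp;a}e_{ph}\AND s^h_{pq}=e_{hp}e_{pq}e_{qh}.
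\]
On the basis elements other than $x_h$, these act as $a_{(p)}$ and $(p\ q)$, respectively. In the
remaining conditions, different letters denote distinct indices, and $a,b\in M$ are arbitrary.
\begin{itemize}
\item[(C2)] Generators of types $(i,j)$ and $(k,l)$ commute.
\item[(C3)] $e_{ik}e_{jk}=e_{ik}$, and $e_{ik}y\in Se_{ik}$ for each generator $y$ of type $(i,j)$.
\item[(C4)] $yz\in I_{ik}\cap I_{jk}$ for all generators $y$ of type $(i,j)$ and $z$ of type
$(i,k)$ or $(k,i)$.
\item[(C5)] $e_{kh}\,t^h_p(a)\,e_{hk}=e_{hk}\,t^k_p(a)$ \ and \
$e_{ph}\,t^h_p(a)\,t^h_q(b)=e_{ph}\,t^h_q(b)\,t^h_p(a)$.
\item[(C6)] $s^h_{pq}=e_{ph}\,s^h_{qp}$ \ and \ $s^h_{pq}\,e_{hk}=e_{ph}\,e_{hk}\,s^k_{pq}$.
\end{itemize}

\begin{thm}\label{thm:crit}
If \emph{(C1)--(C6)} hold, then $\pi$ is an isomorphism.
\end{thm}

We assume (C1)--(C6) for the rest of the section. By (C1) and Lemma \ref{lem:gen}, $\pi$ is
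surjective, so our task is to prove injectivity.

\subsection{Holes and collisions}

Call $h\in\bn$ a \emph{hole} of $w\in S^1$ if $we_{ih}=w$ for some $i\neq h$. By the first part of
(C3), this equation then holds for every $i\neq h$. For $H\sub\bn$, let $L_H$ be the set of all
$w\in S^1$ that have every point of $H$ as a hole, and for $u,v\in S^1$ write
\[
u\equiv_Hv\quad\text{if}\quad wu=wv\text{ for all }w\in L_H.
\]
We abbreviate $L_{\{h\}}$ and $\equiv_{\{h\}}$ to $L_h$ and $\equiv_h$. The following rules are
immediate, and are used without comment.
\begin{itemize}
\item The equivalence $\equiv_H$ is preserved by right multiplication, and by enlarging $H$.
\item If $L_Hw\sub L_K$ and $u\equiv_Kv$, then $wu\equiv_Hwv$.
\end{itemize}
We say that $u$ and $v$ \emph{agree off $H$} if $x_ku=x_kv$ for all $k\notin H$. In the picture of
Section \ref{sect:intro}, the tokens occupy $\bn\sm H$.

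\begin{lemma}\label{lem:holes}
Let $p,q\in\bn$ be distinct.
\begin{itemize}
\item[\emph{(i)}] For all $w\in S^1$ and $a,b\in M$, the point $q$ is a hole of $we_{pq;a,b}$.
\item[\emph{(ii)}] If $h\notin\{p,q\}$, then $L_hD_{pq}\sub L_h$.
\item[\emph{(iii)}] If $d,d'\in D_{pq}\cup\{1\}$ and $x_pd=x_pd'$, then $d\equiv_qd'$. In
particular, $e_{pq;a}\equiv_q1$.
\item[\emph{(iv)}] If $u\equiv_Hv$, then $u$ and $v$ agree off $H$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C1) we have $e_{pq;a,b}e_{pq}=e_{pq;a,b}$, which gives (i). In (iii), (C1) gives
$e_{pq}d=e_{pq}d'$, and we multiply on the left by any $w\in L_q$. For (ii), by symmetry it is
enough to consider a generator $y$ of type $(p,q)$. If $w\in L_h$, then
$wy=we_{ph}y\in Se_{ph}\sub L_h$, by (C3) and (i). For (iv), we may assume that there is some
$i\notin H$. Then $w=\prod_{h\in H}e_{ih}$ lies in $L_H$, by (i) and (ii), and it fixes each $x_k$
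with $k\notin H$. So $x_ku=x_kwu=x_kwv=x_kv$ for these $k$.
\end{proof}

The next lemma moves a collision to the front of a word. It is the only place where (C2) and (C4)
are needed.

\begin{lemma}\label{lem:front}
If $u\in S^1$ and $p\ub=q\ub$ with $p\neq q$, then $u=e_{pq;a,b}u'$ for some $a,b\in M$ and
$u'\in S^1$.
\end{lemma}

\begin{proof}
Since $e_{qp;b,a}=e_{pq;a,b}e_{qp}$, it suffices to show that $u\in I_{pq}$. We use induction on
the length of $u$ as a product of generators. As $u\neq1$, we can write $u=yv$, where $y$ is a
generator, of type $(i,j)$ say, and $v\in S^1$ is shorter. If $\{p,q\}=\{i,j\}$, we are done.
Otherwise, $p'=p\ve_{ij}$ and $q'=q\ve_{ij}$ are distinct and have the same image under
$\overline v$. By induction, $v\in zS^1$ for a generator $z$ of type $(p',q')$ or $(q',p')$. If
$\{p,q\}$ is disjoint from $\{i,j\}$, then $\{p',q'\}=\{p,q\}$, and $yz=zy\in I_{pq}$ by (C2). If
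not, then $\{p,q\}$ is $\{i,k\}$ or $\{j,k\}$ for a third index $k$. In both cases
$\{p',q'\}=\{i,k\}$, and $yz\in I_{pq}$ by (C4).
\end{proof}

\subsection{Walks}

We turn to words without collisions. A \emph{walk} from $h_0$ to $h_m$ is a product
\[
e_{h_0h_1;a_1}e_{h_1h_2;a_2}\cdots e_{h_{m-1}h_m;a_m}\qquad(m\geq0).
\]
The step $e_{hk;a}$ slides a token from $k$ to $h$ and multiplies its label by $a$, so the hole
moves from $h$ to $k$. Right multiplication by a walk from $h$ to $k$ maps $L_h$ into $L_k$, and
Lemma \ref{lem:holes}(iii) gives $e_{hk}e_{kh}\equiv_h1$. It is convenient to put $e_{hh}=1$.

\begin{lemma}\label{lem:walk}
Let $H\neq\emptyset$ and $u\in S^1$, and suppose $\ub$ is injective on $\bn\sm H$. Let $K$ be the
complement of $(\bn\sm H)\ub$ in $\bn$. Then $L_Hu\sub L_K$, and for any $h\in H$ and $k\in K$ there
is a walk from $h$ to $k$ that is $\equiv_H$-equivalent to $u$.
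\end{lemma}

\begin{proof}
If $u=1$, then $K=H$, and we take the walk $e_{hk}$. If the lemma holds for $(H,u)$ and for
$(K,u')$, then it holds for $(H,uu')$, by joining two walks at a point of $K$; note that
$|K|=|H|$. So we may assume that $u\in D_{pq}$.

Since $p\ub=q\ub$, one of $p,q$ lies in $H$, say $q$. Now $x_pu$ is $ax_q$ or $ax_p$ for some
$a\in M$. Accordingly, Lemma \ref{lem:holes}(iii) gives $u\equiv_qw$, where $w$ is the walk
$e_{qp;a}$ or $e_{qp;a}e_{pq}$. If also $p\in H$, then $w\equiv_H1$ and $K=H$, and we are back in
the case $u=1$. If $p\notin H$, then $K=(H\sm\{q\})\cup\{r\}$, where $r$ is the end of $w$. Here
Lemma \ref{lem:holes}(i) and (ii) give $L_Hu=L_Hw\sub L_K$, and then (iii) gives
$u\equiv_He_{hq}\,w\,e_{rk}$.
\end{proof}

The elements $t^h_p(a)$ and $s^h_{pq}$ are walks from $h$ to $h$. Conditions (C5) and (C6) say how
they pass a step.

\begin{lemma}\label{lem:pass}
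Let $h\neq k$ and $\tau=(h\ k)$. For all distinct $p,q\in\bn\sm\{h\}$ and all $a\in M$,
\[
t^h_p(a)\,e_{hk}\equiv_he_{hk}\,t^k_{p\tau}(a)\AND
s^h_{pq}\,e_{hk}\equiv_he_{hk}\,s^k_{p\tau,q\tau}.
\]
The first formula does not involve $q$, and holds also when $n=2$.
\end{lemma}

\begin{proof}
The first formula follows from (C5) if $p\neq k$. If $p=k$, then both sides lie in $D_{hk}$ and
send $x_k$ to $ax_h$, so Lemma \ref{lem:holes}(iii) applies. The second follows from (C6) if
$k\notin\{p,q\}$. Otherwise, as (C6) gives $s^h_{pq}\equiv_hs^h_{qp}$ and the same at $k$, we may
assume that $p=k$. Then
$s^h_{kq}e_{hk}=e_{hk}e_{kq}e_{qh}e_{hk}=e_{hk}s^k_{qh}\equiv_he_{hk}s^k_{hq}$.
\end{proof}

Let $U_h$ be the submonoid of $S^1$ generated by all the $t^h_p(a)$ and $s^h_{pq}$.

\begin{lemma}\label{lem:loops}
Let $h\in\bn$.
\begin{itemize}
\item[\emph{(i)}] Each walk from $h$ to $k$ is $\equiv_h$-equivalent to $\ell e_{hk}$ for some
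$\ell\in U_h$.
\item[\emph{(ii)}] There is a right action of $M\wr\Sym_{\bn\sm\{h\}}$ on $L_h$ with
$w\cdot a_{(p)}=w\,t^h_p(a)$ and $w\cdot(p\ q)=w\,s^h_{pq}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By induction on the length of the walk, it is enough to treat $e_{hk}e_{kl;a}$. We have
$e_{kl;a}=t^k_l(a)e_{kl}$, so $e_{hk}e_{kl;a}\equiv_ht\,e_{hk}e_{kl}$ for some $t\in U_h$. This is
trivial if $k=h$, and follows from Lemma \ref{lem:pass} otherwise. Finally, $e_{hk}e_{kl}$ is
$\equiv_h$-equivalent to $e_{hl}$ if $h\in\{k,l\}$, and to $e_{hk}e_{kl}e_{lh}e_{hl}=s^h_{kl}e_{hl}$
if not.

\pfitem{ii} We check the relations of Lemma \ref{lem:sym} modulo $\equiv_h$. The first two follow
from Lemma \ref{lem:holes}(iii), the third from (C5), and the fourth from (C6). For the fifth,
$s^h_{pq}s^h_{qp}\equiv_h1$, because the second walk retraces the first. For the last two, let
$\tau=(k\ l)$, and apply Lemma \ref{lem:pass} to the three steps of
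$s^h_{kl}=e_{hk}e_{kl}e_{lh}$ in turn. Since $(h\ k)(k\ l)(l\ h)=\tau$, the result is
\[
t^h_p(a)\,s^h_{kl}\equiv_hs^h_{kl}\,t^h_{p\tau}(a)\AND
s^h_{pq}\,s^h_{kl}\equiv_hs^h_{kl}\,s^h_{p\tau,q\tau}.\qedhere
\]
\end{proof}

\subsection{The induction}

Injectivity of $\pi$ is the case $H=\emptyset$ of the next result, since $1\in L_\emptyset$. So
this result completes the proof of Theorem \ref{thm:crit}.

\begin{prop}\label{prop:main}
If $H\sub\bn$, and if $u,v\in S^1$ agree off $H$, then $u\equiv_Hv$.
\end{prop}

\begin{proof}
We use induction on $|\bn\sm H|$. The first case below does not use the induction hypothesis, and
it is the only case when $|\bn\sm H|\leq1$.

\pfcase{1} Suppose $\ub$ is injective on $\bn\sm H$. If $H=\emptyset$, then $u=v=1$, so assume
there is some $h\in H$. The set $K$ of Lemma \ref{lem:walk} is the same for $u$ and $v$; choose
$k\in K$. By Lemmas \ref{lem:walk} and \ref{lem:loops}(i),
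\[
u\equiv_H\ell e_{hk}\AND v\equiv_H\ell'e_{hk}\qquad\text{for some $\ell,\ell'\in U_h$.}
\]
Write $\ell$ and $\ell'$ as words in the generators of $U_h$, and let $\sigma$ and $\sigma'$ be the
corresponding products in $M\wr\Sym_{\bn\sm\{h\}}$. Then $x_p\ell=x_p\sigma$ and
$x_p\ell'=x_p\sigma'$ for $p\neq h$. By Lemma \ref{lem:holes}(iv), $\ell e_{hk}$ and $\ell'e_{hk}$
agree off $H$. As $\overline{e_{hk}}$ is injective on $\bn\sm\{h\}$, it follows that
$x_p\sigma=x_p\sigma'$ for all $p\notin H$. Hence
\[
\sigma=\rho\sigma_0\AND\sigma'=\rho'\sigma_0\qquad
\text{for some $\rho,\rho'\in M\wr\Sym_{H\sm\{h\}}$,}
\]
where $\sigma_0$ is obtained from $\sigma$ by changing the labels at the points of $H$ to $1$. The
generators of $M\wr\Sym_{H\sm\{h\}}$ act as walks that stay inside $H$, so they fix each
$w\in L_H$, by Lemma \ref{lem:holes}(iii). Therefore $w\ell=w\cdot\sigma_0=w\ell'$ for all
$w\in L_H$, and $u\equiv_Hv$.

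\pfcase{2} Suppose $x_pu=ax_m$ and $x_qu=bx_m$ for distinct $p,q\notin H$. As $\pi$ is surjective,
there is $g\in S$ with $x_pg=x_qg=x_m$, and $x_kg=x_ku$ for all other $k$. Both $u$ and $v$ agree
with $e_{pq;a,b}\,g$ off $H$. From this fact alone we deduce that $u\equiv_He_{pq;a,b}\,g$, so the
same will hold for $v$.

By Lemma \ref{lem:front}, $u=e_{pq;a',b'}u'$ for some $a',b'\in M$ and $u'\in S^1$. Evaluating at
$x_p$ and $x_q$ shows that $x_pu'=cx_m$, where $a'c=a$ and $b'c=b$. So $u'$ agrees with
$t^q_p(c)g$ off $H\cup\{q\}$, and by induction $u'\equiv_{H\cup\{q\}}t^q_p(c)g$. Also
$L_He_{pq;a',b'}\sub L_{H\cup\{q\}}$, by Lemma \ref{lem:holes}(i) and (ii). Thus
\[
u=e_{pq;a',b'}\,u'\equiv_He_{pq;a',b'}\,t^q_p(c)\,g=e_{pq;a,b}\,g,
\]
where the last step uses (C1).
\end{proof}

\section{\boldmath Presentations for $M\wr\Sing_n$}\label{sect:pres}

We can now prove the main theorems of \cite{FADEG}; they are Theorems 5.2, 5.9 and 5.12 of the 2016
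arXiv version, whose names for the relations we keep. In every relation, $i,j,k,l$ are distinct
elements of $\bn$, and $a,b,c,d$ range over $M$.

Each relation holds in $M\wr\Sing_n$, as one sees by evaluating its sides on at most four basis
elements. For instance, all three words in \ref{R4a2} send $(x_i,x_j,x_k)$ to
$(acx_i,bcx_i,dx_i)$. So in each proof we may let $S$ be the semigroup defined by the presentation,
generated by its letters, and $\pi:S\to M\wr\Sing_n$ the induced homomorphism. By Theorem
\ref{thm:crit}, it remains only to verify (C1)--(C6). Once (C1) is known, the names of the letters
agree with the notation of Section \ref{sect:crit}.

\subsection{Arbitrary monoids}

Let $X_2=\{e_{ij;a,b}:i,j\in\bn,\ i\neq j,\ a,b\in M\}$, and define
$\phi_2:X_2^+\to M\wr\Sing_n$ by $e_{ij;a,b}\mapsto\ve_{ij;a,b}$. Writing $e_{ij}$ for
$e_{ij;1,1}$, let $R_2$ consist of the relations
\begin{align}
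e_{ij;a,b}e_{ij;c,d}=e_{ij;ac,bc}&=e_{ji;b,a}e_{ij;d,c} \tag*{(R1)$_2$}\label{R12}\\
e_{ij;a,b}e_{kl;c,d}&=e_{kl;c,d}e_{ij;a,b} \tag*{(R2)$_2$}\label{R22}\\
e_{ik;a,b}e_{jk;1,c}&=e_{ik;a,b} \tag*{(R3a)$_2$}\label{R3a2}\\
e_{ik;a,b}e_{jk;c,1}&=e_{ki;b,a}e_{ji;c,1}e_{ik} \tag*{(R3b)$_2$}\label{R3b2}\\
e_{ik;a,a}e_{jk;b,1}&=e_{ik}e_{jk;b,1}e_{ik;a,1} \tag*{(R3c)$_2$}\label{R3c2}\\
e_{ij;a,b}e_{ik;c,d}=e_{ik;ac,d}e_{ij;1,bc}&=e_{jk;bc,d}e_{ij;ac,1} \tag*{(R4a)$_2$}\label{R4a2}\\
e_{ij;c,ad}e_{ik;1,bd}=e_{ik;c,bd}e_{ij;1,ad}&=e_{jk;a,b}e_{ij;c,d} \tag*{(R4b)$_2$}\label{R4b2}\\
e_{ki}e_{ij}e_{jk}&=e_{ik}e_{kj}e_{ji}e_{ik} \tag*{(R5)$_2$}\label{R52}\\
e_{ki}e_{ij}e_{jk}e_{kl}&=e_{ik}e_{kl}e_{li}e_{ij}e_{jl}. \tag*{(R6)$_2$}\label{R62}
\end{align}

\begin{thm}\label{thm:X2}
For every monoid $M$ and every $n\geq2$, $\pres{X_2}{R_2}$ is a presentation for $M\wr\Sing_n$ via
$\phi_2$.
\end{thm}

\begin{proof}
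By \ref{R12}, every element of $D_{ij}$ is represented by a single letter. Distinct letters have
distinct images, so (C1) holds. Condition (C2) is \ref{R22}, and (C6) is \ref{R52} and \ref{R62}.

The first part of (C3) is a case of \ref{R3a2}. For the second, \ref{R4a2} and \ref{R12} give
\[
e_{ik}e_{ij;c,d}=e_{ij;c,d}e_{ik;1,c}=e_{ij;c,d}e_{ik;1,c}e_{ik}.
\]
Relation \ref{R4a2} shows that $e_{ij;a,b}e_{ik;c,d}\in I_{ik}\cap I_{jk}$, and (C4) follows because
$e_{ki;d,c}=e_{ik;c,d}e_{ki}$. The first part of (C5) is \ref{R3b2} with $a=b=1$. The second is
\ref{R3c2}, since $e_{ik;a,a}=e_{ik}e_{ik;a,1}$.
\end{proof}

\begin{rem}
The proof does not use \ref{R4b2}, so these relations are redundant. When $M$ is trivial,
\ref{R3b2} and \ref{R3c2} follow at once from \ref{R12} and \ref{R3a2}, and what remains is the
presentation for $\Sing_n$ from \cite[Theorem 6]{East}.
\end{rem}

\subsection{\boldmath Idempotent generators when $M/\gL$ is a chain}

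Let $X_1=\{e_{ij;a}:i,j\in\bn,\ i\neq j,\ a\in M\}$, and define $\phi_1:X_1^+\to M\wr\Sing_n$ by
$e_{ij;a}\mapsto\ve_{ij;a}$. Writing $e_{ij}$ for $e_{ij;1}$, let $R_1$ consist of the relations
\begin{align}
e_{ij;a}e_{ij;b}&=e_{ij;a} \tag*{(R1a)$_1$}\label{R1a1}\\
e_{ij}e_{ji;a}e_{ij;b}&=e_{ji}e_{ij;ab} \tag*{(R1b)$_1$}\label{R1b1}\\
e_{ji;a}e_{ij;c}&=e_{ji;b}e_{ij;c} &&\text{if $ac=bc$} \tag*{(R1c)$_1$}\label{R1c1}\\
e_{ij;b}e_{ji;c}e_{ij}&=e_{ji;a}e_{ij;bc} &&\text{if $abc=c$} \tag*{(R1d)$_1$}\label{R1d1}\\
e_{ji}e_{ij}&=e_{ij} \tag*{(R1e)$_1$}\label{R1e1}\\
e_{ij;a}e_{kl;b}&=e_{kl;b}e_{ij;a} \tag*{(R2)$_1$}\label{R21}\\
e_{ik;a}e_{jk;b}&=e_{ik;a} \tag*{(R3a)$_1$}\label{R3a1}\\
e_{ij}e_{jk;a}e_{kj}&=e_{ji}e_{ik;a}e_{ki}e_{ij} \tag*{(R3b)$_1$}\label{R3b1}\\
e_{ij}e_{ji;a}e_{ik;b}&=e_{ji}e_{ik;b}e_{kj;a}e_{jk} \tag*{(R3c)$_1$}\label{R3c1}\\
e_{ij;b}e_{ik;ab}=e_{ik;ab}e_{ij;b}&=e_{jk;a}e_{ij;b} \tag*{(R4)$_1$}\label{R41}\\
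e_{ki}e_{ij}e_{jk}&=e_{ik}e_{kj}e_{ji}e_{ik} \tag*{(R5)$_1$}\label{R51}\\
e_{ki}e_{ij}e_{jk}e_{kl}&=e_{ik}e_{kl}e_{li}e_{ij}e_{jl}. \tag*{(R6)$_1$}\label{R61}
\end{align}

\begin{thm}\label{thm:X1}
If $M/\gL$ is a chain and $n\geq2$, then $\pres{X_1}{R_1}$ is a presentation for $M\wr\Sing_n$ via
$\phi_1$.
\end{thm}

\begin{proof}
We begin with (C1). Fix $i\neq j$, and write $f_a=e_{ij;a}$ and $g_a=e_{ji;a}$. By \ref{R1a1} and
\ref{R1b1},
\[
f_bg_cf_d=f_bf_1g_cf_d=f_bg_1f_{cd}.
\]
So this product depends only on $b$ and $cd$, and the same is true with $f$ and $g$ interchanged.
Consequently,
\begin{equation}\label{eq:short}
f_bg_cf_d=f_bg_{cd}f_1\AND g_af_bg_cf_d=g_af_1g_{bc}f_d=g_ag_1f_{bcd}=g_af_{bcd}.
\end{equation}
The underlying map of a word in these letters is that of its last letter, so by symmetry we need
only consider words ending in some $f_d$. By \ref{R1a1}, we can assume that $f$ and $g$ alternate.
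Also $f_b=f_bg_1f_1$, by \ref{R1a1} and \ref{R1e1}. So \eqref{eq:short} reduces any such word to
one of the forms
\[
g_af_d,\ \text{ with image }\ve_{ij;ad,d},\qquad\text{or}\qquad
f_bg_cf_1,\ \text{ with image }\ve_{ij;c,bc}.
\]
Every $\ve_{ij;a,b}$ is among these images, since $M/\gL$ is a chain. Two words of the same form
with the same image are equal in $S$, by \ref{R1c1}. If $g_af_d$ and $f_bg_cf_1$ have the same
image, then $d=bc$ and $abc=c$, so they are equal by \ref{R1d1}. This proves (C1).

Condition (C2) is \ref{R21}, and (C6) is \ref{R51} and \ref{R61}. The two parts of (C3) follow from
\ref{R3a1} and from \ref{R41} with $b=1$.

For (C4), observe that the three words in \ref{R41} begin with letters from $D_{ij}$, $D_{ik}$ and
$D_{jk}$. Their common value therefore lies in $I_{ij}\cap I_{ik}\cap I_{jk}$, and it suffices to
recognise $yz$ as one of these words, after permuting $i,j,k$. The product $e_{ij;b}e_{ki;c}$ has
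the shape of the third word. The product $e_{ij;b}e_{ik;c}$ has the shape of the first if
$c\in Mb$, and of the second if $b\in Mc$.

Since $t^h_p(a)=e_{hp;a}e_{ph}$, the first part of (C5) is \ref{R3b1}. For the second part,
\begin{align*}
e_{ph}\,t^h_p(a)\,t^h_q(b)
&=e_{hp}e_{ph;a}e_{hq;b}\,e_{qh} &&\text{by (C1)}\\
&=e_{ph}e_{hq;b}\,t^q_p(a)\,e_{qh} &&\text{by \ref{R3c1}}\\
&=e_{ph}e_{hq;b}e_{qh}\,t^h_p(a) &&\text{by $e_{hq;b}=e_{hq;b}e_{hq}$ and the first part}\\
&=e_{ph}\,t^h_q(b)\,t^h_p(a).&&\qedhere
\end{align*}
\end{proof}

Finally, suppose $M$ is a group. Let $R_1'$ be the result of deleting \ref{R1c1}, \ref{R1d1} and
\ref{R1e1} from $R_1$, and extending \ref{R1a1} to
\begin{equation}
e_{ij;a}e_{ij;b}=e_{ij;a}=e_{ji;a^{-1}}e_{ij;a}. \tag*{(R1a)$'_1$}\label{R1a1'}
\end{equation}

\begin{thm}\label{thm:group}
If $M$ is a group and $n\geq2$, then $\pres{X_1}{R_1'}$ is a presentation for $M\wr\Sing_n$ via
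$\phi_1$.
\end{thm}

\begin{proof}
Relation \ref{R1e1} is a case of \ref{R1a1'}, and \ref{R1c1} and \ref{R1d1} were used above only to
compare reduced words in the proof of (C1). Here $f_bg_cf_1=g_{b^{-1}}f_bg_cf_1=g_{b^{-1}}f_{bc}$,
by \ref{R1a1'} and \eqref{eq:short}, so only the form $g_af_d$ is needed. Its image
$\ve_{ij;ad,d}$ determines $a$ and $d$. Thus (C1) holds, and the other conditions are verified as
before.
\end{proof}

\end{document}
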